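\documentclass[a4paper,11pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\U{\operatorname{U}}
\def\Stab{\operatorname{Stab}}
\def\Lie{\operatorname{Lie}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the rigidity of dimension data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension datum of a closed subgroup of a compact Lie group lists the
dimensions of its fixed spaces in the irreducible representations of the
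ambient group. Jun Yu proved that every sequence of closed subgroups has a
subsequence whose dimension data converge to that of a closed subgroup $H$,
and whose terms lie, up to conjugacy, between $[H_0,H_0]$ and $H$. We give a
short elementary proof of the full theorem, including its assertion on
quasi-primitive subgroups. The finiteness theorem for primitive subgroups,
on which the original proof depends, is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group and $\widehat{G}$ its unitary dual. The
{\it dimension datum} of a closed subgroup $H$ is the function
\[\mathscr{D}_{H}:\widehat{G}\to\bbZ,\qquad V\mapsto\dim V^{H}.\]
We regard it as a point of the product $\bbZ^{\widehat{G}}$ of discrete
spaces, so that convergence means eventual equality at each $V$. For the role
of dimension data in number theory and spectral geometry, see
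\cite{Larsen-Pink} and \cite{An-Yu-Yu}. The subject of this note is the
following theorem of Yu \cite[Theorem 1.1]{Yu-rigidity}, which builds on work
of Larsen \cite{Larsen}. Quasi-primitive subgroups are defined in
Section \ref{S:primitive}.

\begin{theorem}\label{T:rigidity}
Let $H_1,H_2,\dots$ be closed subgroups of a compact Lie group $G$. One can
find a closed subgroup $H$, a quasi-primitive subgroup $H'$, indices
$n_1<n_2<\cdots$ and elements $g_j\in G$ such that
\[[H'_0,H'_0]\subset g_jH_{n_j}g_j^{-1}\subset H\subset H'
\quad\text{for all }j\geq 1\]
and
\[\lim_{j\to\infty}\mathscr{D}_{H_{n_j}}=\mathscr{D}_{H}.\]
\end{theorem}

\begin{corollary}\label{C:compact}
The dimension data of the closed subgroups of $G$ form a closed and
sequentially compact subset of $\bbZ^{\widehat{G}}$.
\end{corollary}

The proof in \cite{Yu-rigidity} is an induction on $\dim G$. It reduces to the
case where $G_0$ is a torus, studies the character lattice, and ends with
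Weil's finiteness theorem for homomorphisms from a finite group. The induction
depends on the fact that the primitive subgroups fall into finitely many
conjugacy classes. That fact is proved in \cite{Yu-note} from Weil's theorem,
the Borel--Serre theorem, and the finiteness of the number of non-abelian
finite simple groups having a faithful representation of a given degree.

Apart from the assertion on $H'$, the theorem can also be assembled from known
results on the Hausdorff metric. One passes to a Hausdorff limit $H$, checks
that the Haar measures converge, and conjugates the subgroups into $H$ by the
theorem of Montgomery and Zippin \cite{MZ}. One then needs to know that closed
subgroups of $H$ near $H$ contain $[H_0,H_0]$, a fact familiar in equivariant
topology (see for instance \cite{Greenlees}). For connected groups with
trivial center, Freedman, Kitaev and Lurie \cite{FKL} prove it with a
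universal constant, treating in turn discrete subgroups, simple groups and
products. For $H_0$ semisimple, Csik\'os, K\'atay, Kocsis and P\'alfy
\cite{CKKP}, following Tholozan, prove it using limits of Lie subalgebras and
the theorems of Myers, Montgomery--Zippin and Turing \cite{Turing}.

The proof below quotes none of these results, and it has no induction, no
quotient groups and no division into cases. We take $H$ minimal among the
closed subgroups that contain conjugates of infinitely many $H_n$. An excess
of invariant vectors would give a smaller such subgroup, namely the stabilizer
of a vector, so the dimension data converge. The inclusion of $[H_0,H_0]$ comes
from a single inequality $\eps\leq C\eps^{3/2}$ for a covering radius $\eps$.
A second minimal choice gives $H'$.

The individual devices are borrowed. Lemma \ref{L:stabilizer} is the standard
nearest point argument behind the slice theorem, and is close in spirit to
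\cite{MZ}. Passing to a minimal subgroup that contains infinitely many terms
of a sequence is common in homogeneous dynamics (compare
\cite[Definition 4.1]{Zhang}). Step 3 begins with Weyl's equidistribution
criterion. The estimate that proves Claim \ref{Claim} is the basic step of the
Solovay--Kitaev algorithm (\cite{Kitaev}, \cite{Dawson-Nielsen}). The
contribution of this note is to combine them into a direct proof of
Theorem \ref{T:rigidity}.

\smallskip

\noindent{\it Notation and conventions.} Let $G$ be a compact Lie group.
\begin{enumerate}
\item Its identity component is $G_0$, its Lie algebra is $\frg$, and its Haar
probability measure is $\mu_G$.
\item $T_G$ is the identity component of the center of $G_0$. It is a closed
normal subgroup of $G$, and $\frg=\Lie T_G\oplus[\frg,\frg]$.
\item Representations are finite-dimensional and unitary, and $V^{G}$ is the
space of vectors in $V$ fixed by $G$.
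\item Beyond basic Lie theory we use only the Peter--Weyl theorem
\cite[Chapter III]{BtD}: matrix coefficients span a uniformly dense subspace
of $C(G)$, and $G$ embeds in some $\U(N)$.
\end{enumerate}

\section{Quasi-primitive subgroups}\label{S:primitive}

We use the definition of \cite{Yu-rigidity}. There and in \cite{Yu-note} the
group $T_G$ is written $(A_G)_0$.

\begin{definition}\label{D:primitive}
Let $M$ be a closed subgroup of $G$. We say that $M$ is (Lie) primitive in $G$
if $T_G\subset M$ and one of the indices $[G:K]$, $[K:M]$ is finite whenever
$K$ is a closed subgroup such that $M\subset K\subset G$ and $K_0$ normalizes
$M_0$. We say that $M$ is (Lie) quasi-primitive in $G$ if it is reached from
$G$ by a finite descending chain of closed subgroups, each primitive in the
preceding one.
\end{definition}

For any closed subgroup $K$ of $G$ we have
\begin{equation}\label{E:center}
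\dim KT_G=\dim G\quad\Longrightarrow\quad[G_0,G_0]=[K_0,K_0],
\end{equation}
because the hypothesis gives $G_0=K_0T_G$, and $T_G$ is central in $G_0$.

\begin{lemma}\label{L:hull}
Every closed subgroup $H$ of $G$ lies in a quasi-primitive subgroup $H'$ with
$[H'_0,H'_0]=[H_0,H_0]$.
\end{lemma}

\begin{proof}
Among the quasi-primitive subgroups containing $H$, of which $G$ is one, let
$H'$ have the least dimension. By \eqref{E:center} it suffices to show that
$\dim HT_{H'}=\dim H'$. If this fails, choose a closed subgroup $M$ of the
largest dimension subject to
\[HT_{H'}\subset M\subset H',\qquad\dim M<\dim H'.\]
A closed subgroup $K$ between $M$ and $H'$ has the dimension of one of them,
so $[K:M]$ or $[H':K]$ is finite by compactness. Thus $M$ is primitive in $H'$,
hence quasi-primitive in $G$. This contradicts the choice of $H'$.
\end{proof}

\section{Proof of the rigidity theorem}

\begin{lemma}\label{L:stabilizer}
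Let $V$ be a representation of a compact Lie group $H$, and let $v\in V$. For
all $w$ close enough to $v$, the group $\Stab_H(w)$ is conjugate in $H$ to a
subgroup of $\Stab_H(v)$.
\end{lemma}

\begin{proof}
The orbit $Hv$ is a compact smooth submanifold of $V$. By Taylor's formula
there is $C>0$ such that, for $p,q\in Hv$, the component of $q-p$ normal to
$Hv$ at $p$ has length at most $C|q-p|^2$. Suppose that $p$ and $q$ are both
points of $Hv$ nearest to $w$. Then $w-p$ is normal at $p$, and
$|w-q|=|w-p|\leq|w-v|$ gives
\[|q-p|^2=2\operatorname{Re}\langle q-p,w-p\rangle\leq 2C|q-p|^2\,|w-v|.\]
So if $|w-v|<1/(2C)$, then $w$ has a unique nearest point $hv$ on the orbit.
Every element of $H$ that fixes $w$ must fix $hv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigidity}]
{\it Step 1. The choice of $H$.}

Call a closed subgroup of $G$ {\it admissible} if it contains a $G$-conjugate
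of $H_n$ for infinitely many $n$. The group $G$ is admissible. Among the
admissible subgroups of least dimension, let $H$ have the fewest components.
Then no proper closed subgroup of $H$ is admissible. Choose $n_1<n_2<\cdots$
and $g_j\in G$ such that
\[K_j:=g_jH_{n_j}g_j^{-1}\subset H.\]

\smallskip

{\it Step 2. Convergence of the dimension data.}

We show that for every representation $V$ of $H$,
\begin{equation}\label{E:invariants}
V^{K_j}=V^{H}\quad\text{for all large }j.
\end{equation}
If not, then for infinitely many $j$ the group $K_j$ fixes a unit vector
$v_j\perp V^{H}$. A subsequence of the $v_j$ converges to a unit vector
$v\perp V^{H}$. The closed subgroup $\Stab_H(v)$ of $H$ is proper, and it is
admissible by Lemma \ref{L:stabilizer}. This contradicts Step 1.

Applying \eqref{E:invariants} to the restriction of each $V\in\widehat{G}$, we
obtain $\mathscr{D}_{H_{n_j}}=\mathscr{D}_{K_j}\to\mathscr{D}_{H}$.

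\smallskip

{\it Step 3. The inclusion $[H_0,H_0]\subset K_j$.}

Averaging a representation over a compact group gives the orthogonal
projection onto the fixed space. Hence \eqref{E:invariants} shows that
$\int f\,d\mu_{K_j}\to\int f\,d\mu_{H}$ for every matrix coefficient $f$ of
$H$, and so, by the Peter--Weyl theorem, for every $f\in C(H)$. Taking a
non-zero $f\geq 0$ supported in a given non-empty open subset of $H$, we see
that this subset meets $K_j$ for all large $j$.

Give $\U(N)$ the bi-invariant metric $d(x,y)=\|x-y\|$ defined by the operator
norm. A subset of $L\subset\U(N)$ is {\it $\delta$-dense} in $L$ if every point
of $L$ is at distance at most $\delta$ from it.

\begin{claim}\label{Claim}
For each closed connected subgroup $L$ of $\U(N)$ there is $\delta>0$ such
that every $\delta$-dense closed subgroup $K$ of $L$ contains $[L,L]$.
\end{claim}

The claim is proved below. Embed $L=H_0$ in some $\U(N)$ and cover it by
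finitely many non-empty open subsets of diameter less than $\delta$. These are
open in $H$, so for large $j$ all of them meet $K_j$. Then $K_j\cap H_0$ is
$\delta$-dense in $H_0$. After discarding finitely many terms, we have
$[H_0,H_0]\subset K_j$ for all $j$.

\smallskip

{\it Step 4. The choice of $H'$.}

Lemma \ref{L:hull} provides a quasi-primitive subgroup $H'$ with
\[[H'_0,H'_0]=[H_0,H_0]\subset K_j\subset H\subset H'.\qedhere\]
\end{proof}

\begin{proof}[Proof of Claim \ref{Claim}]
Let $\frl=\Lie L$, and fix $A_i,B_i\in\frl$ ($1\leq i\leq r$) whose brackets
$[A_i,B_i]$ form a basis of $[\frl,\frl]$. All implied constants depend only on
$L$ and this choice. Consider the closed subgroup $K'=KT_L$ and put
\[\eps=\max_{x\in L}d(x,K')\leq\delta.\]
By \eqref{E:center} it suffices to show that $\eps=0$ when $\delta$ is small.

Suppose $\eps>0$, and let $x$ attain the maximum. Translating $x$ by an element
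of $K'$, we may assume that $\|x-1\|=\eps$. For small $\delta$, the element $x$
is the exponential of a vector of norm $O(\eps)$ in
$\frl=\Lie T_L\oplus[\frl,\frl]$. Thus
\[x=z\exp\Big(\eps\sum_{i}t_i[A_i,B_i]\Big),\qquad z\in T_L,\quad t_i=O(1).\]
Choose $a_i,b_i\in K'$ at distance at most $\eps$ from $\exp(\eps^{1/2}t_iA_i)$
and $\exp(\eps^{1/2}B_i)$ respectively. Then
\[a_i-1=\eps^{1/2}t_iA_i+O(\eps),\qquad b_i-1=\eps^{1/2}B_i+O(\eps),\]
and $a_i^{-1}b_i^{-1}=1+O(\eps^{1/2})$. The matrix identity
\[aba^{-1}b^{-1}=1+\big((a-1)(b-1)-(b-1)(a-1)\big)a^{-1}b^{-1}\]
now gives
\[c_i:=a_ib_ia_i^{-1}b_i^{-1}=1+\eps t_i[A_i,B_i]+O(\eps^{3/2}).\]
Hence the element $zc_1\cdots c_r$ of $K'$ equals $x+O(\eps^{3/2})$. It follows
that
\[\eps=d(x,K')\leq C\eps^{3/2}\]
with $C>0$ independent of $K$ and $\delta$. This is impossible once
$\delta<C^{-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:compact}]
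Sequential compactness is contained in Theorem \ref{T:rigidity}. Since
$\widehat{G}$ is countable, $\bbZ^{\widehat{G}}$ is metrizable, and so its
sequentially compact subsets are closed.
\end{proof}

\section{Two consequences}

Nothing in this section is needed for Theorem \ref{T:rigidity}. We first
recover the finiteness result of \cite{Yu-note}, in the form quoted in
\cite{Yu-rigidity}, where it is the main input to the proof.

\begin{proposition}\label{P:primitive finite}
The primitive subgroups of a compact Lie group $G$ form finitely many
conjugacy classes, and so do the quasi-primitive subgroups.
\end{proposition}

\begin{proof}
Suppose there are infinitely many classes of primitive subgroups. Theorem
\ref{T:rigidity} gives a closed subgroup $H$ and pairwise non-conjugate
primitive subgroups $K_j$ ($j\geq 1$) with $[H_0,H_0]\subset K_j\subset H$. As
$[H_0,H_0]$ is connected, it lies in $(K_j)_0$, so $H_0$ normalizes $(K_j)_0$.
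Hence $[H:K_j]$ or $[G:H]$ is finite. In the first case $H_0\subset K_j$. In the
second, $H_0=G_0=[G_0,G_0]T_G\subset K_j$ as well. But only finitely many
subgroups lie between $H_0$ and $H$, a contradiction.

A quasi-primitive subgroup other than $G$ is quasi-primitive in some proper
primitive subgroup of $G$. The second assertion therefore follows by induction
on the dimension and the number of components of $G$.
\end{proof}

The next result is due to An, Yu and Yu \cite{An-Yu-Yu}. Its deduction from
Theorem \ref{T:rigidity} follows \cite{Yu-rigidity}.

\begin{theorem}\label{T:finite}
The closed subgroups of $G$ with a prescribed dimension datum form finitely
many conjugacy classes.
\end{theorem}

\begin{proof}
Otherwise Theorem \ref{T:rigidity} gives a closed subgroup $H$ and pairwise
non-conjugate closed subgroups $K_j\subset H$ ($j\geq 1$) with
$\mathscr{D}_{K_j}=\mathscr{D}_{H}$. Then $V^{K_j}=V^{H}$ for all
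$V\in\widehat{G}$. As in Step 3, this implies that $\mu_{K_j}=\mu_{H}$ as
measures on $G$. Comparing supports, we get $K_j=H$ for every $j$, a
contradiction.
\end{proof}

\end{document}
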